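\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,citecolor=red,urlcolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof that the Lévy transformation is exact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ling recently showed that the Lévy transformation of Brownian motion is exact, and hence ergodic. We give a short proof that needs only textbook facts about Brownian motion. It follows the iterates whose last zero before a fixed time sets a record. A single first moment bound shows that, for a positive proportion of them, the excursion in progress can be reflected without sending an earlier iterate to zero.
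\end{abstract}

\section{Introduction}

Let $B$ be the canonical Brownian motion on the completed Wiener space $(\mathcal{W},\mathcal{F},\PP)$ of real paths indexed by $[0,\infty)$, and let $L$ be its local time at zero. The process
$$
(TB)_s:=\int_0^s\sgn(B_u)\,\mathrm{d}B_u=|B_s|-L_s
$$
is again a Brownian motion, so it defines a measure preserving map $T$ of $\mathcal{W}$, the Lévy transformation. One application of $T$ forgets the signs of the excursions of $B$. We give a new proof that no information survives all the iterations.

\begin{theorem}[Ling \cite{Ling2026}]
\label{thm.exactness}
Every event in $\bigcap_{n\geq0}T^{-n}\mathcal{F}$ has probability zero or one. That is, $T$ is exact. In particular, it is strongly mixing and ergodic.
\end{theorem}

\subsection{Background and related work}

The question of ergodicity appears in the book of Revuz and Yor \cite{RevuzYor1999} and was studied by Dubins, Émery, and Yor \cite{DubinsEmeryYor1993}. Dubins and Smorodinsky answered it for a random walk analogue \cite{DubinsSmorodinsky1992}. For Brownian motion, Malric obtained the density of the zeros of the iterates \cite{Malric2003} and then the density of typical orbits \cite{Malric2012}; see also Brossard and Leuridan \cite{BrossardLeuridan2012}. Prokaj reduced mixing and exactness to a condition on the successive minima of the sequence $|(T^nB)_1|$ \cite{Prokaj2013,Prokaj2014}.

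Ling verified this condition in \cite{Ling2026}, which contains the only previous proof of Theorem~\ref{thm.exactness} that we know of. That proof uses excursion theory on the natural extension of $T$ to obtain a change of root formula. It derives tail bounds for records and for pairs of records, an $x\log x$ bound for a waiting index, and from these an entrance estimate at an exponential time. An interval cutting argument then leads to Prokaj's condition.

We replace these steps by one weighted count at a deterministic time. We also do without Malric's theorems and Prokaj's criterion. The main change is to rank the iterates by their last zeros instead of their distances from zero. The records that could precede a given record are then distinguished by the alternating maxima and minima of a single Brownian path, and this makes them easy to count.

Several ideas come from the papers above. Reflecting at a zero of one iterate while the earlier ones are far from zero is Prokaj's coupling \cite{Prokaj2013}, and Section~\ref{sec.tail} adapts the martingale representation argument of \cite{Prokaj2014}. Lemma~\ref{lem.selection} is a pathwise form of Ling's sign selection \cite[Sections~3.3 and~3.4]{Ling2026}. Ling also locates zeros of earlier iterates at extrema of later ones, shifts the iteration index to exchange the two ends of a configuration, and gives geometric weights to records \cite[Sections~3.3 and~4.1]{Ling2026}. The index shift is the mass transport principle \cite[Chapter~8]{LyonsPeres2016}. Lemma~\ref{lem.sign} is classical, and so is Lemma~\ref{lem.alternations}, which concerns a path decomposition studied by Imhof \cite{Imhof1992}. We prove all of these lemmas.

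In Section~\ref{sec.reduction} we state an estimate on records and deduce the theorem from it. Section~\ref{sec.records} collects three facts about the paths, and Section~\ref{sec.estimate} combines them to prove the estimate.

\subsection{Notation}

Let $(\mathcal{F}_s)$ be the augmented filtration of $B$, and set $\sgn0:=0$. Each iterate $B^{(n)}:=T^nB$ is an $(\mathcal{F}_s)$-Brownian motion, with
$$
\mathrm{d}B^{(n)}_s=h^{(n)}_s\,\mathrm{d}B_s,\qquad h^{(n)}_s:=\prod_{0\leq j<n}\sgn B^{(j)}_s.
$$
Let $\mathcal{T}_n$ be the $\sigma$-field generated by $B^{(n)}$ and the null sets. It agrees with $T^{-n}\mathcal{F}$ up to null sets and decreases with $n$. We recall from \cite[Chapter~VI, \S2]{RevuzYor1999} that
\begin{equation}
|B^{(j)}_s|=B^{(j+1)}_s-\min_{[0,s]}B^{(j+1)},\qquad
\mathcal{T}_{j+1}=\sigma(|B^{(j)}|)\quad\text{up to null sets}.
\label{eq.levy}
\end{equation}

Fix a time $t>0$. The last zero of $B^{(j)}$, and the height and sign of its current excursion, are
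$$
g_j:=\max\{s\leq t:B^{(j)}_s=0\},\qquad
\mu_j:=\max_{[g_j,t]}|B^{(j)}|,\qquad
\eta_j:=\sgn B^{(j)}_t.
$$
We discard the null set on which some $B^{(j)}_t$ vanishes. Note that $g_j$ and $\mu_j$ are $\mathcal{T}_{j+1}$-measurable.

We write $\osc_I w:=\max_Iw-\min_Iw$, and $w_{\cdot\wedge s}$ for the path $w$ stopped at $s$. Two paths are \emph{parallel} on an interval if their sum or their difference is constant there. We will use two consequences of the definitions.
\begin{enumerate}
\item[(P1)] If $B^{(j)},\ldots,B^{(k-1)}$ have no zero in $(u,v)$, then $B^{(j)},\ldots,B^{(k)}$ are parallel on $[u,v]$.
\item[(P2)] The last time at which $B^{(j+1)}$ attains its minimum over $[0,t]$ is $g_j$.
\end{enumerate}
The first holds because local time grows only at zeros. The second follows from \eqref{eq.levy}.

\section{A reduction to free records}
\label{sec.reduction}

Call an index $k\geq0$ a \emph{record} if $g_k\geq g_j$ for all $j<k$. Almost surely there are infinitely many records. Indeed, if $k$ is the last one, then $E_k:=\{g_k>g_j\text{ for all }j>k\}$ occurs. The variables $\sup_{j\geq k}g_j$ decrease with $k$ and have the same law, so they coincide almost surely. Hence the events $E_k$ are almost surely disjoint. They also have equal probabilities, so they are null. We list the records as $0=k_0<k_1<\cdots$.

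Call $k$ \emph{free} if
$$
|B^{(j)}_{g_k}|>\mu_k\qquad\text{for all }j<k.
$$
In that case
\begin{equation}
B^{(0)},\ldots,B^{(k-1)}\text{ have no zero in }[g_k,t].
\label{eq.no_zero}
\end{equation}
Otherwise let $v$ be the first such zero, say of $B^{(j)}$. Then (P1) on $[g_k,v]$ gives $|B^{(j)}_{g_k}|=|B^{(k)}_v|\leq\mu_k$. Thus a free index is a record, whichever sign its current excursion has.

\begin{lemma}[Record estimate]
\label{lem.estimate}
Let $G_n$ be the number of free indices among $k_1,\ldots,k_n$. Almost surely, $G_n\geq n/30$ for all large $n$, and $g_{k_n}\to t$.
\end{lemma}

The proof is in Section~\ref{sec.estimate}. In the rest of this section we deduce the theorem.

\subsection{The sign of the current excursion}

\begin{lemma}
\label{lem.sign}
The sign $\eta_k$ is uniform on $\{-1,1\}$ and independent of
$$
\mathcal{K}_k:=\mathcal{T}_{k+1}\vee\sigma\bigl(B^{(0)}_{\cdot\wedge g_k},\ldots,B^{(k)}_{\cdot\wedge g_k}\bigr).
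$$
\end{lemma}

\begin{proof}
Let $\Psi$ be a bounded measurable function of $|B^{(k)}|$, and let $\Phi_s$ be a fixed bounded continuous function evaluated at $(B^{(j)}_{\cdot\wedge s})_{j\leq k}$. Put $\gamma_m:=2^{-m}\lfloor2^mg_k\rfloor$. For a deterministic $s$, reflect $B^{(k)}$ after its first zero in $[s,\infty)$. By the strong Markov property, this preserves its conditional law given $\mathcal{F}_s$. It leaves $\Psi$ and $\gamma_m$ unchanged, and it reverses $\eta_k$ on $\{\gamma_m=s\}$. Hence $\EE[\eta_k\Psi\Phi_s;\,\gamma_m=s]=0$. Summing over $s$ and letting $m\to\infty$ gives $\EE[\eta_k\Psi\Phi_{g_k}]=0$. By the monotone class theorem, $\EE[\eta_k\mid\mathcal{K}_k]=0$.
\end{proof}

\subsection{From free records to a trivial tail}
\label{sec.tail}

\begin{proof}[Proof of Theorem~\ref{thm.exactness}, assuming Lemma~\ref{lem.estimate}]
Let $A\in\bigcap_n\mathcal{T}_n$. Itô's representation theorem \cite[Chapter~V, \S3]{RevuzYor1999}, applied to $B^{(n)}$, gives
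$$
\one_A=\PP(A)+\int_0^\infty H^{(n)}_s\,\mathrm{d}B^{(n)}_s,
$$
where $H^{(n)}\in L^2(\mathrm{d}s\otimes\PP)$ is predictable for the filtration of $B^{(n)}$. By the Itô isometry, almost every $t>0$ has the property that $H^{(0)}_t=H^{(n)}_th^{(n)}_t$ almost surely for all $n$. Fix such a $t$ and put $Y:=\sgn H^{(0)}_t$. Then $Y$ is $\mathcal{F}_t$-measurable, and $Yh^{(n)}_t$ is $\mathcal{T}_n$-measurable for every $n$. We show that $Y=0$.

Let $s<t$ and $Y_s:=\EE[Y\mid\mathcal{F}_s]$. For $i,k\geq1$, consider the event
$$
D:=\{k\text{ is free},\ k_i=k,\ g_k>s\}.
$$
It belongs to $\mathcal{K}_k$. Indeed, $\{k\text{ is free}\}\in\mathcal{K}_k$, and on this event \eqref{eq.no_zero} allows us to read $g_0,\ldots,g_{k-1}$ from the paths stopped at $g_k$. Since $g_k>s$ on $D$, the variable $Y_s\one_D$ is $\mathcal{K}_k$-measurable as well. Again by \eqref{eq.no_zero},
$$
Y=\bigl(Yh^{(k+1)}_t\bigr)\,h^{(k)}_{g_k}\,\eta_k\qquad\text{on }D.
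$$
The first two factors are $\mathcal{K}_k$-measurable, so Lemma~\ref{lem.sign} gives $\EE[YY_s;D]=0$. Summing over $k$, we find $\EE[YY_s;\,k_i\text{ is free},\,g_{k_i}>s]=0$. Therefore
$$
\EE[Y^2;\,k_i\text{ is free}]\leq\EE|Y-Y_s|+\PP(g_{k_i}\leq s).
$$
The last term tends to zero as $i\to\infty$, by Lemma~\ref{lem.estimate}. Also $\EE|Y-Y_s|\to0$ as $s\uparrow t$, because the $\mathcal{F}_s$ with $s<t$ generate $\mathcal{F}_t$. So the left side tends to zero as $i\to\infty$. Averaging over $i\leq n$ and using Lemma~\ref{lem.estimate} with Fatou's lemma, we get
$$
\tfrac1{30}\,\EE Y^2\leq\liminf_n\EE[Y^2G_n/n]=0.
$$
Thus $H^{(0)}_t=0$ almost surely for almost every $t$, and $\one_A=\PP(A)$ almost surely.

Strong mixing, and with it ergodicity, follows from reverse martingale convergence. For $A,A'\in\mathcal{F}$,
$$
|\PP(A\cap T^{-n}A')-\PP(A)\PP(A')|\leq\EE\bigl|\PP(A\mid\mathcal{T}_n)-\PP(A)\bigr|,
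$$
and the right side tends to zero.
\end{proof}

\section{Records and their predecessors}
\label{sec.records}

We will count sequences of records from their last term downwards. For this we need a test for freeness that looks only at $B^{(k)}$, and a way to tell apart the indices that could precede $k$.

\subsection{A sign that makes a record free}

Only finitely many excursions of $B^{(k)}$ before $g_k$ have absolute height greater than $\mu_k$. Let $\xi_k$ be the sign of the last of them, with $\xi_k:=1$ if there is none. This variable is a function of $B^{(k)}$, and it is $\mathcal{K}_k$-measurable.

\begin{lemma}
\label{lem.selection}
If $k\geq1$ is a record and $\eta_k\neq\xi_k$, then $k$ is free.
\end{lemma}

\begin{proof}
Suppose first that there is no higher excursion. Then $\eta_k=-1$, so $B^{(k)}$ attains its minimum over $[0,t]$ after $g_k$. By (P2), $g_{k-1}>g_k$, which is impossible for a record.

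So there is a last higher excursion. Let $u<g_k$ be the last time at which it attains its absolute height. Its sign is opposite to $\eta_k$. Hence one of the two extreme values of $B^{(k)}$ on $[u,t]$ is attained only at $u$, and the other, which is $\eta_k\mu_k$, is attained after $g_k$.

We claim that $g_j\leq u$ for every $j<k$. If not, take the largest $j<k$ with $g_j>u$. By (P1), $B^{(j+1)}$ is parallel to $B^{(k)}$ on $[u,t]$. By (P2), $g_j$ is then the last time at which $B^{(k)}$ takes one of those two extreme values. Thus $g_j=u$ or $g_j>g_k$, and both are excluded.

It follows from (P1) that, for each $j<k$, the path $B^{(j)}$ equals $B^{(j)}_{g_k}\pm B^{(k)}$ on $(u,t]$, and it has no zero there. On this interval $B^{(k)}$ takes every value in $[-\mu_k,\mu_k]$. Hence $|B^{(j)}_{g_k}|>\mu_k$.
\end{proof}

\subsection{Alternating extrema}

For $0<r\leq\osc_{[0,t]}B^{(k)}$, let $u_k(r)$ be the largest $u$ such that $\osc_{[u,t]}B^{(k)}=r$. On $[u_k(r),t]$, either the minimum or the maximum of $B^{(k)}$ is attained only at the left endpoint. Put $S_k(r):=1$ in the first case and $S_k(r):=-1$ in the second. The function $S_k$ is left continuous. Let $N_k(a,b)$ be its number of sign changes on $[a,b]$, where $a>0$. This number is finite by uniform continuity of the path, and it is additive over adjacent intervals.

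Suppose that $B^{(k)}$ is parallel to $B^{(j)}$ on $[g_j,t]$. Since $B^{(j)}$ vanishes in this interval only at $g_j$, we have
\begin{equation}
u_k(\mu_j)=g_j,\qquad
|B^{(j)}_s|=S_k(\mu_j)\bigl(B^{(k)}_s-B^{(k)}_{g_j}\bigr)\quad\text{for }g_j\leq s\leq t.
\label{eq.height}
\end{equation}
Moreover, $S_k$ and $S_j$ then agree on $(0,\mu_j]$ up to a constant sign.

\begin{lemma}
\label{lem.alternations}
Almost surely, $N_0(r,\mu_0)/\log(1/r)\to1$ as $r\downarrow0$.
\end{lemma}

\begin{proof}
Extend $(B_t-B_{t-s})_{0\leq s\leq t}$ to a Brownian motion $W$ on $[0,\infty)$. Let $\tau_r$ be the first time at which the range of $W$ has length $r$. Then $S(r):=\sgn W_{\tau_r}$ extends $S_0$ to $(0,\infty)$.

Let $0<a<b$. At time $\tau_a$, the path $W$ is at one end of its range. The function $S$ is constant on $[a,b]$ exactly when $W$ then moves a distance $b-a$ outwards before it passes the other end, which is at distance $a$. Given the path up to $\tau_a$, this event has probability $a/b$, and it is decided by time $\tau_b$. Such events for nonoverlapping intervals are therefore independent.

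Cut $[a,b]$ into $m$ intervals with equal endpoint ratios. The number of them on which $S$ is not constant is binomial with parameters $m$ and $1-(a/b)^{1/m}$. Letting $m\to\infty$ shows that the number of sign changes on $[a,b]$ is Poisson with mean $\log(b/a)$, independently for nonoverlapping intervals. The strong law of large numbers for the intervals $[e^{-l-1},e^{-l}]$, $l\geq0$, completes the proof.
\end{proof}

\subsection{Labels of the predecessors}

Write $j\prec k$, and call $j$ a \emph{predecessor} of $k$, if $k$ is the first index after $j$ with $g_k\geq g_j$. The records form the chain $k_0\prec k_1\prec\cdots$ that starts at zero. An index may have several predecessors.

If $j\prec k$, then $B^{(j)}$ and $B^{(k)}$ are parallel on $[g_j,t]$, by (P1). So \eqref{eq.height} applies, and $\mu_j=\osc_{[g_j,t]}B^{(k)}\geq\mu_k$. We give the predecessor $j$ the label
$$
d(j,k):=N_k(\mu_k,\mu_j)\in\{0,1,2,\ldots\}.
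$$

\begin{lemma}
\label{lem.labels}
Different predecessors of the same index have different labels.
\end{lemma}

\begin{proof}
Let $i<i'$ be predecessors of $k$. Let $j$ be the last index that maximizes $g_j$ over $i<j<k$. Then $j\prec k$ and $g_{i'}\leq g_j<g_i$, so $\mu_k\leq\mu_i\leq\mu_j\leq\mu_{i'}$.

By (P1), $B^{(i+1)}$ is parallel to $B^{(k)}$ on $[g_j,t]$. By (P2), one of the extreme values of $B^{(k)}$ on this interval is therefore attained at $g_i$. By \eqref{eq.height}, one of them is attained only at $g_j$. So one of these two times gives the maximum and the other gives the minimum, which means that $S_k(\mu_i)\neq S_k(\mu_j)$. Hence $d(i,k)<d(j,k)\leq d(i',k)$.
\end{proof}

Along the records, all labels can be read from $B$ itself. Indeed, (P1) shows that $B^{(0)},\ldots,B^{(k_i)}$ are parallel on $[g_{k_{i-1}},t]$. Thus $d(k_{i-1},k_i)=N_0(\mu_{k_i},\mu_{k_{i-1}})$, and
\begin{equation}
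\sum_{i=1}^nd(k_{i-1},k_i)=N_0(\mu_{k_n},\mu_0),\qquad
\mu_{k_n}=\osc_{[g_{k_n},t]}B.
\label{eq.total_label}
\end{equation}

\section{Proof of the record estimate}
\label{sec.estimate}

We give weight $\theta^d$ to a predecessor with label $d$. If $\theta<1/2$, the predecessors of an index have total weight less than two, whereas a record that is not free must lose the fair coin toss of Lemma~\ref{lem.selection}. If $\theta>1/e$, the weight lost along the records is compensated by an integrable negative power of the final height. Both conditions can be met because $2<e$. We take
$$
\theta:=\frac25,\qquad \alpha\in\bigl(\log\tfrac52,\,1\bigr),\qquad
a_k:=\begin{cases}11/10,&\eta_k=\xi_k,\\ 1/10,&\eta_k\neq\xi_k.\end{cases}
$$
The variable $a_k$ is $\mathcal{T}_k$-measurable, and Lemma~\ref{lem.sign} gives $\EE[a_k\mid\mathcal{T}_{k+1}]=3/5=1-\theta$.

\begin{lemma}[First moment]
\label{lem.moment}
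The variables
$$
X_n:=\mu_{k_n}^{-\alpha}\prod_{i=1}^na_{k_i}\theta^{d(k_{i-1},k_i)}
$$
satisfy $\EE X_n\leq\EE|B_t|^{-\alpha}<\infty$ for every $n$.
\end{lemma}

\begin{proof}
Consider the total weight of all chains of length $n$ that end at $k$:
$$
U_n(k):=\sum_{0\leq j_0\prec j_1\prec\cdots\prec j_n=k}\ \prod_{i=1}^na_{j_i}\theta^{d(j_{i-1},j_i)}.
$$
Thus $U_0(k)=1$ and $U_n(k)=\sum_{j\prec k}a_k\theta^{d(j,k)}U_{n-1}(j)$. We prove by induction on $n$ that
\begin{equation}
\EE[U_n(k)\mid\mathcal{T}_{k+1}]\leq1\qquad\text{for all }k.
\label{eq.chain_bound}
\end{equation}
For fixed $j<k$, the factor $\one_{\{j\prec k\}}a_k\theta^{d(j,k)}$ is a function of $g_j$, $\mu_j$, and $B^{(j+1)},\ldots,B^{(k)}$. It is therefore measurable with respect to $\mathcal{T}_{j+1}$, which contains $\mathcal{T}_{k+1}$. Condition the term of index $j$ on $\mathcal{T}_{j+1}$ and use the induction hypothesis. Together with Lemma~\ref{lem.labels}, this gives
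$$
\EE[U_n(k)\mid\mathcal{T}_{k+1}]
\leq\EE\Bigl[a_k\sum_{j\prec k}\theta^{d(j,k)}\Bigm|\mathcal{T}_{k+1}\Bigr]
\leq\frac{\EE[a_k\mid\mathcal{T}_{k+1}]}{1-\theta}=1.
$$

A chain of length $n$ is determined by its first index, and composition with $T$ shifts every index by one. So for $0\leq l\leq m$, the variable $(X_n\one_{\{k_n=l\}})\circ T^{m-l}$ is the contribution of $j_0=m-l$ to $\mu_m^{-\alpha}U_n(m)$. Sum over $l$ and recall that $T$ preserves $\PP$. Since $\mu_m$ is $\mathcal{T}_{m+1}$-measurable and $\mu_m\geq|B^{(m)}_t|$, we obtain from \eqref{eq.chain_bound}
$$
\EE[X_n;\,k_n\leq m]=\EE[\mu_m^{-\alpha}U_n(m)]\leq\EE\mu_m^{-\alpha}\leq\EE|B_t|^{-\alpha}.
$$
The last expectation is finite because $\alpha<1$. Now let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.estimate}]
Since $\alpha>\log(1/\theta)$, Lemma~\ref{lem.alternations} shows that
$$
c:=\inf_{0<r\leq\mu_0}r^{-\alpha}\theta^{N_0(r,\mu_0)}>0\qquad\text{almost surely}.
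$$
By Lemma~\ref{lem.selection}, every record $k\geq1$ that is not free has $a_k=11/10$. Using \eqref{eq.total_label}, we get
$$
X_n\geq c\,(11/10)^n\,11^{-G_n}.
$$
Put $\rho:=(11/10)\,11^{-1/30}$, which exceeds one because $(11/10)^{30}>17$. Whenever $G_n<n/30$, we have $\rho^{-n}X_n\geq c$. But Lemma~\ref{lem.moment} implies that $\sum_n\rho^{-n}X_n<\infty$ almost surely. Hence $G_n\geq n/30$ for all large $n$.

It remains to show that $g_{k_n}\to t$. Since $B$ is constant on no interval, \eqref{eq.total_label} reduces this to showing that the nonincreasing sequence $\mu_{k_n}$ tends to zero. Suppose that its limit is positive. Then the sums in \eqref{eq.total_label} are bounded. For all large $i$, the indices $j:=k_{i-1}$ and $k:=k_i$ therefore satisfy $d(j,k)=0$ and $\mu_j<2\mu_k$. The first relation gives $S_k(\mu_j)=S_k(\mu_k)$. By \eqref{eq.height}, applied to $j$ and to $k$, the difference $|B^{(j)}|-|B^{(k)}|$ is constant on $[g_k,t]$. Evaluating it at $g_k$ and at a time when $|B^{(k)}|=\mu_k$ gives
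$$
|B^{(j)}_{g_k}|\leq\mu_j-\mu_k<\mu_k.
$$
So only finitely many records are free, which contradicts $G_n\to\infty$.
\end{proof}

\paragraph{AI disclosure.} The argument and the text of this paper were produced by Claude, an AI model.

\end{document}
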